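\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\abs}[1]{\lvert #1\rvert}

\title{\vspace{-0.7cm}High powers have no small bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A set $B$ is a basis for a set of integers $A$ if $A\subset B+B$. We prove that
for large $d$ every basis for $\{1^d,2^d,\dotsc,n^d\}$ has
$\Omega(n^{1-2(\log d)^3/d})$ elements. Thus the exponent in this problem of
Erd\H{o}s, Newman and Wooley tends to the conjectured value $1$ as $d$ grows,
while the earlier exponents stay below $3/4$. We also improve the known bounds
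for every $d\geq 7$.
\end{abstract}

\section{Introduction}
A set of integers $B$ is a \emph{basis} for a set $A$ if each element of $A$ is a
sum of two elements of $B$. The smallest basis for an $n$-element set has between
$\sqrt n$ and $n+1$ elements. Erd\H{o}s and Newman \cite{EN} showed by counting that
for a typical sparse set the upper bound is close to the truth. Counting says nothing
about any particular set, and the standard test case is
\[
P_d(n)=\{1^d,2^d,\dotsc,n^d\}.
\]
For the squares, Erd\H{o}s and Newman proved that the smallest basis has size at least
$n^{2/3-o(1)}$, and at most $O(n/\log^K n)$ for every $K$. Their lower bound argument
applies to all $d\geq 2$. Wooley \cite[Problem~2.8]{AIM} asked what happens for
higher powers, and Alon, Bukh and Sudakov \cite{ABS} suggested that the
following question has a positive answer.

\begin{question}
Let $d\geq 2$ and $\epsilon>0$. Must every basis for $P_d(n)$ have
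$\Omega(n^{1-\epsilon})$ elements?
\end{question}

They obtained the following estimate, which is better than $n^{2/3}$ once $d\geq 48$.

\begin{theorem}[\cite{ABS}]\label{absthm}
For every $\epsilon>0$, each basis for $P_d(n)$ has size
$\Omega\bigl(n^{\frac34-\frac{1}{2\sqrt d}-\frac{1}{2(d-1)}-\epsilon}\bigr)$.
\end{theorem}

The proof views a basis as the vertex set of a graph with one edge for each power, and
counts paths of length three using Heath-Brown's bound \cite{HB02} for sums of three
$d$-th powers. A later bound of Salberger (see \cite{Marmon}) can be used to remove the
term $\frac1{2(d-1)}$, but paths of length three do not lead beyond $3/4$. We know of
no larger exponent in the literature for any $d$, and the problem is recorded as open by Bukh, van
Hintum and Keevash \cite{BHK}. Our main result is that the exponent tends to $1$, and
does so quickly.

\begin{theorem}\label{mainthm}
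If $d$ is sufficiently large, then every basis for $P_d(n)$ has size
\[
\Omega\Bigl(n^{1-\frac{2(\log d)^3}{d}}\Bigr).
\]
\end{theorem}

In particular, for each $\epsilon>0$ the answer to the question is positive for all but
finitely many $d$. We do not settle it for a fixed $d$ and all $\epsilon$.

To judge the rate, consider what longer paths could give. They require information on
sums of many $d$-th powers, and the known results need $d$ to be huge compared
with the number of terms. For example, Salberger and Wooley \cite{SW} proved that almost all
solutions of $x_1^d+\dotsb+x_s^d=y_1^d+\dotsb+y_s^d$ are diagonal if $d\geq(2s)^{4s}$.
Their methods may well yield an exponent tending to $1$, but this range suggests a
loss of order $\log\log d/\log d$. At the other extreme, the conjecture of Lander, Parkin and
Selfridge \cite{LPS} says that such an equation has no solution in distinct positive
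integers if $2s<d$. It implies that the graph has no cycle shorter than $d$, and hence that
a basis has $\Omega(n^{1-1/\lceil d/2\rceil})$ elements. The loss in
Theorem~\ref{mainthm} is within a power of $\log d$ of this conditional one.

For moderate $d$ a simpler form of our argument gives more.

\begin{theorem}\label{explicitthm}
Let $d\geq 2$ and $h\geq 3$ be integers, and let $\epsilon>0$. Every basis for $P_d(n)$ has size
\[
\Omega\Bigl(n^{1-\frac1h-\frac{h-3}{2d}-\epsilon}\Bigr).
\]
\end{theorem}

The case $h=3$ is the bound of Erd\H{o}s and Newman. The case $h=4$ gives the exponent
$\frac34-\frac1{2d}$, which always improves Theorem~\ref{absthm} and exceeds $2/3$ for
$d\geq 7$. The case $h=5$ exceeds $3/4$ for $d\geq 21$, and
$h=\lceil\sqrt{2d}\rceil$ gives an exponent larger than $1-\sqrt{2/d}$ for all $d\geq3$.

Neither proof counts solutions of equations in many powers. We keep only the powers $x^d$
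for which $x$ is a product of primes of about the same size $M$, and sort the edges of
the graph by a prime $p$ dividing $x$. This costs a factor $M$ in the degree, but the ends
of each edge become congruent modulo the much larger number $p^d$. The exchange is
borrowed from Vaughan's use of smooth numbers in Waring's problem \cite{Vaughan}, and
it suffices for Theorem~\ref{explicitthm}. The main new ingredient of Theorem~\ref{mainthm}
is Lemma~\ref{keylem}, which implies that a graph with $v$ vertices is spread over so many
classes modulo $p^d$ that a typical class has only about $v^{1-c/\log d}$ of them. Each class
carries a graph of the same kind, and after $O(\log^2d)$ rounds almost nothing is left.
The lemma is proved by the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic
form due to Heath-Brown \cite{HB02}. As in \cite{HB09}, it is applied to points that are
only close to a curve.

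Section~\ref{graphsec} sets up the induction and proves Theorem~\ref{explicitthm}.
Section~\ref{classsec} is devoted to the main lemma, from which Theorem~\ref{mainthm} is
deduced in Section~\ref{highsec}. We close with a few remarks and open problems.

All logarithms are natural. Implied constants may depend on $d$, $\epsilon$ and the other
fixed parameters, but never on $n$, $M$ or the graph at hand, and $M$ is always assumed to
be large in terms of $d$. We write $\Z_p$ for the $p$-adic integers and $\nu$ for the
$p$-adic valuation. We use repeatedly that for a prime $p>d$ and an integer $a$ prime to $p$ the
congruence $x^d\equiv a\pmod{p^b}$ has at most $d$ solutions.

\section{Graphs of powers}\label{graphsec}
We begin by restating the problem in a form suitable for induction.

\begin{definition}
A \emph{power graph} is a bipartite graph whose parts $U$ and $W$ are disjoint copies of two
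finite sets of integers, with the following properties. For each edge $uw$ with $u\in U$ and $w\in W$
we have $w-u=x^d$ for a positive integer $x$, called the \emph{label} of the edge.
Different edges have different labels.
\end{definition}

Let $M$ be an integer, and let $\cP$ be the set of primes in $(M,2M]$, so that
$\abs{\cP}\leq M$. Let $S_\rho$ be the set of products of $\rho$ primes from $\cP$, not
necessarily distinct, with $S_0=\{1\}$. A power graph has \emph{level} $\rho$ if all its
labels are in $S_\rho$. For real $V\geq1$ let $\phi_\rho(V)$ be the largest ratio of the number of edges to
the number of vertices in a power graph of level $\rho$ with at most $V$ vertices. For $0<V<1$ put
$\phi_\rho(V)=0$. The function $\phi_\rho$ is non-decreasing, and
\begin{equation}\label{trivial}
\phi_\rho(V)\leq V,\qquad \phi_0(V)\leq V^\lambda\quad\text{for all }\lambda\geq0.
\end{equation}
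A graph with $v$ vertices and $e\geq1$ edges has a non-empty subgraph of minimum degree at
least $e/v$. So to prove that $\phi_\rho\leq f$ for a positive increasing function $f$, it is enough
to show that $D\leq f(v)$ whenever a power graph of level $\rho$ has $v$ vertices and minimum
degree $D\geq1$.

\begin{lemma}\label{basislem}
Fix $\rho\geq1$ and let $M=\lfloor n^{1/\rho}/2\rfloor$. If $B$ is a basis for $P_d(n)$, then
$\abs{B}\,\phi_\rho(2\abs{B})=\Omega(n/\log^\rho n)$.
\end{lemma}
\begin{proof}
We have $S_\rho\subset\{1,\dotsc,n\}$ and
$\abs{S_\rho}\geq\abs{\cP}^\rho/\rho!=\Omega(n/\log^\rho n)$. Take $W=B$ and $U=-B$. For each
$x\in S_\rho$ choose one representation $x^d=b+b'$, and join $b\in W$ to $-b'\in U$. The result is
a power graph of level $\rho$ with $2\abs B$ vertices and $\abs{S_\rho}$ edges.
\end{proof}

Let $p\in\cP$. By a \emph{$p$-class} of a power graph we mean the set of all its vertices, from both parts,
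that lie in a given residue class modulo $p^d$. For a set of vertices $X$, let $E_p(X)$ be the
number of pairs $(u,w)$ such that $u\in X$ and $w$ is joined to $u$ by an edge whose label is
\emph{not} divisible by $p$. Here $u$ may belong to either part. The next lemma is the inductive step in both proofs.

\begin{lemma}\label{splitlem}
Consider a power graph of level $\rho\geq1$ with $v$ vertices and minimum degree $D\geq1$. Let $T>0$,
and for $p\in\cP$ let $X_p$ be the union of the $p$-classes with more than $T$ vertices. Then
\begin{align}
\frac D2&\leq M\phi_{\rho-1}(T)+\frac{\phi_{\rho-1}(v)}{v}\sum_{p\in\cP}\abs{X_p},\label{split1}\\
\sum_{p\in\cP}\abs{X_p}&\leq 2\rho v+\frac2D\sum_{p\in\cP}E_p(X_p).\label{split2}
\end{align}
\end{lemma}
\begin{proof}
The label of any edge is divisible by some $p\in\cP$, and then both ends of the edge are in the same
$p$-class. Let $Y$ be the $p$-class of the residue $c$, and consider the edges inside $Y$ with labels
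divisible by $p$. The map $u\mapsto(u-c)/p^d$ divides their labels by $p$, and so turns them into a power
graph of level $\rho-1$. Hence there are at most $\abs Y\phi_{\rho-1}(\abs Y)$ such edges. Summing over all $p$ and $Y$
gives
\[
\frac{Dv}{2}\leq\sum_{p\in\cP}\bigl(v\,\phi_{\rho-1}(T)+\abs{X_p}\,\phi_{\rho-1}(v)\bigr),
\]
and \eqref{split1} follows.

A label has at most $\rho$ prime factors. So for a given vertex $u$ there are at most $2\rho$ primes that
divide more than half of the labels at $u$. If $p$ is any other prime and $u\in X_p$, then $u$ contributes
at least $D/2$ to $E_p(X_p)$. This proves \eqref{split2}.
\end{proof}

We first combine this with the observation that a vertex has few neighbours in any one $p$-class.

\begin{lemma}\label{easylem}
Let $g\geq2$ be an integer and $b_g=(g-2)(g+1)/2$. For $0\leq\rho\leq d$ and $\epsilon>0$,
\[
\phi_\rho(V)=O\bigl(M^\epsilon(M^{b_g}V)^{1/g}\bigr).
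\]
\end{lemma}
\begin{proof}
We use induction on $g$ and $\rho$. The case $\rho=0$ is contained in \eqref{trivial}. Consider a power graph of
level $\rho\geq1$ with $v$ vertices and minimum degree $D\geq1$. Its labels are at most $(2M)^d$.

For $g=2$ we follow Erd\H{o}s and Newman. The common neighbours of two distinct vertices $u,u'$ give distinct
solutions of $x^d-x'^d=\abs{u-u'}$ in labels $x>x'$. Here $x-x'$ is a divisor of $\abs{u-u'}\leq(2M)^{d^2}$, and
it determines the solution. By the divisor bound there are $O(M^\epsilon)$ common neighbours. Counting the paths
of length two from one vertex gives $D(D-1)=O(M^\epsilon v)$, as required.

Let $g\geq3$ and $C_0=d2^d$. Suppose a vertex $w$ is joined to a given $p$-class by an edge whose label $x$ is prime to $p$.
Then $x^d$ is determined modulo $p^d$, and $x\leq2^dp^d$, so there are at most $C_0$ such edges at $w$.
Apply Lemma~\ref{splitlem} with $T=4C_0v/D$. As $X_p$ consists of at most $\abs{X_p}/T$ classes,
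\[
E_p(X_p)\leq C_0v\abs{X_p}/T=D\abs{X_p}/4.
\]
Now \eqref{split2} gives $\sum_p\abs{X_p}\leq4\rho v$. In \eqref{split1} we bound the first term by the
case $(g-1,\rho-1)$ and the second by the case $(g,\rho-1)$, and obtain
\[
D=O\Bigl(M^{1+\epsilon}\bigl(M^{b_{g-1}}v/D\bigr)^{1/(g-1)}+M^\epsilon\bigl(M^{b_g}v\bigr)^{1/g}\Bigr).
\]
If the second term is the larger one we are done. Otherwise
$D^g=O(M^{(g-1)\epsilon+g-1+b_{g-1}}v)$, and we are done again since $b_g=b_{g-1}+g-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicitthm}]
Let $B$ be a basis for $P_d(n)$. Apply Lemmas~\ref{basislem} and~\ref{easylem} with $\rho=d$ and $g=h-1$.
Since $M\leq n^{1/d}$, they give
\[
\abs B^{1+1/g}=\Omega\bigl(n^{1-\frac{b_g}{gd}-\epsilon}\bigr).
\]
Raise both sides to the power $g/(g+1)=1-1/h$, and note that $b_g/(g+1)=(h-3)/2$.
\end{proof}

\noindent\textbf{Remark.} Each round of this argument divides the number of vertices by $D$ and the degree by $M$,
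which leads to a loss of order $d^{-1/2}$. The same square root appears in Wooley's work \cite{Wooley} on
quasi-diagonal behaviour of smooth Weyl sums. To do better we shall make each round gain a power of the
number of vertices.

\section{Residue classes with many neighbours}\label{classsec}
In this section $t\geq2$ and $r\geq1$ are integers satisfying
\begin{equation}\label{params}
\binom{2t-2}{t-1}\geq d\qquad\text{and}\qquad 2tr<d.
\end{equation}
We fix $p\in\cP$ and put $N=(2M)^r$. Note that $N<p^{r+1}$, because $M$ is large. Our goal is the following estimate.

\begin{lemma}\label{keylem}
There is a constant $C\geq1$, depending only on $d$, with the following property. If a power graph has $v$ vertices and all its
labels are at most $N$, and $X$ is a union of $k$ of its $p$-classes, then
\[
E_p(X)\leq C(v+Mk^t).
\]
\end{lemma}

Here is the idea. If $w\in W$ has neighbours in the classes of $c_1,\dotsc,c_t$, then the labels of these edges
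satisfy $x_i^d\equiv w-c_i\pmod{p^d}$. As $w$ varies, they form integer points very close to one
$p$-adic curve. We show that there are only $O(M)$ such points, provided that a certain Wronskian is a
$p$-adic unit. We start with this Wronskian.

By \eqref{params} we can fix $d$ distinct vectors $\alpha_0,\dotsc,\alpha_{d-1}$, each consisting of $t$ non-negative integers
with sum $t-1$. Write $\alpha_c=(\alpha_{c,1},\dotsc,\alpha_{c,t})$. For $\gamma=(\gamma_1,\dotsc,\gamma_t)$ define power series in $y$ by
\[
F_c(y;\gamma)=\prod_{i=1}^t(1+\gamma_iy)^{\alpha_{c,i}/d}=\sum_{b\geq0}f_{c,b}(\gamma)y^b .
\]
The binomial coefficients $\binom{a/d}{b}$ lie in $\Z[1/d]$, so each $f_{c,b}$ is a polynomial with coefficients in $\Z[1/d]$.
For $1\leq m\leq d$ let
\[
\Phi_m(\gamma)=\det\bigl(f_{c,b}(\gamma)\bigr)_{0\leq c,b<m}.
\]

\begin{lemma}\label{wronlem}
None of the polynomials $\Phi_1,\dotsc,\Phi_d$ is identically zero.
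\end{lemma}
\begin{proof}
Let $\gamma_1,\dotsc,\gamma_t$ be distinct non-zero complex numbers, and regard the $F_c$ as analytic functions near $y=0$.
Continuation along a loop that winds once around $-1/\gamma_i$, and not around the other branch points, multiplies
$F_c$ by $\zeta^{\alpha_{c,i}}$, where $\zeta$ is a primitive $d$-th root of unity. The vectors $\alpha_c$ are
distinct modulo $d$, since their entries are smaller than $d$. Thus the $F_c$ are common eigenvectors of $t$ linear maps with distinct
systems of eigenvalues, and so they are linearly independent. Hence the Wronskian of $F_0,\dotsc,F_{m-1}$ is non-zero
at some small $y_0$. With $\gamma_i'=\gamma_i/(1+\gamma_iy_0)$ we have
\[
F_c(y_0+y;\gamma)=F_c(y_0;\gamma)F_c(y;\gamma').
\]
The Wronskian at $y_0$ therefore equals $\Phi_m(\gamma')\prod_{c<m}c!\,F_c(y_0;\gamma)$, and $\Phi_m(\gamma')\neq0$.
\end{proof}

Let $\Phi$ be the product of $\Phi_1\dotsm\Phi_d\prod_{i<j}(\gamma_i-\gamma_j)$ and a power of $d$ that makes
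its coefficients integral. Put $q=\deg\Phi+1$. Since $M$ is large, $\Phi$ is a non-zero polynomial modulo $p$.
If $\gamma\in\Z_p^t$ and $\Phi(\gamma)$ is a unit, then so is each $\Phi_m(\gamma)$.

The labels at a vertex might all be congruent modulo a power of $p$. The following definition allows for this.

\begin{definition}
A tuple $(x_1,\dotsc,x_t)$ of integers in $[1,N]$, none divisible by $p$, is \emph{good} if there are an integer $0\leq s\leq r$
and $\xi,\gamma_1,\dotsc,\gamma_t\in\Z_p$ such that $\Phi(\gamma)$ is a unit and
\[
x_i^{-d}=\xi+p^s\gamma_i\qquad\text{for }i=1,\dotsc,t.
\]
\end{definition}

\begin{lemma}\label{treelem}
\begin{enumerate}
\item\label{treeone} Let $\ell\geq2$ be an integer. If $Y\subset\Z_p$ meets more than $\ell^{r+1}$ residue classes modulo $p^{r+1}$, then for some
$0\leq s\leq r$ it contains $\ell$ elements whose pairwise differences all have valuation exactly $s$.
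\item\label{treetwo} Among any more than $dq^{r+1}$ integers in $[1,N]$ that are prime to $p$, there are $t$ distinct ones that form a good tuple.
\end{enumerate}
\end{lemma}
\begin{proof}
If part~\ref{treeone} fails, then for every $0\leq s\leq r$ each class modulo $p^s$ contains fewer than $\ell$ classes modulo
$p^{s+1}$ that meet $Y$. So $Y$ meets fewer than $\ell^{r+1}$ classes modulo $p^{r+1}$.

For part~\ref{treetwo}, recall that $N<p^{r+1}$. Hence the numbers $x^{-d}$ meet more than $q^{r+1}$ classes modulo $p^{r+1}$.
By part~\ref{treeone}, there are $\xi$ and $s$ such that $q$ of them have the form $\xi+p^s\gamma$, with the $\gamma$'s running over a
set $G\subset\Z_p$ of $q$ elements that are distinct modulo $p$. A non-zero polynomial of degree less than $q$ over a field cannot vanish on
the $t$-th Cartesian power of a $q$-element set. So $\Phi$ is a unit at some point of $G^t$. The coordinates of this point are
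distinct because of the factors $\gamma_i-\gamma_j$.
\end{proof}

We come to the determinant argument. It bounds the size of a determinant from above, and computes its valuation exactly.

\begin{lemma}\label{detlem}
Let $\cF$ be a family of good tuples with distinct first entries. Suppose that any two tuples $x,x'\in\cF$ satisfy
$x_i\equiv x_i'\pmod p$ for all $i$, and
\begin{equation}\label{curve}
x_1^d-x_1'^d\equiv x_2^d-x_2'^d\equiv\dotsb\equiv x_t^d-x_t'^d\pmod{p^d}.
\end{equation}
Then $\abs{\cF}\leq d^{r+1}$.
\end{lemma}
\begin{proof}
Suppose not. The first entries are distinct modulo $p^{r+1}$ and congruent modulo $p$. By Lemma~\ref{treelem} there are
$1\leq\sigma\leq r$ and tuples $x^{(0)},\dotsc,x^{(d-1)}\in\cF$ such that $\nu(x_1^{(a)}-x_1^{(a')})=\sigma$ whenever $a\neq a'$.
Let $s,\xi,\gamma$ witness that $x^{(0)}$ is good.

We first place all the tuples near one parametrized curve. As $p>d$, raising to the $d$-th power is a bijection of $1+p\Z_p$
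that preserves the valuations of differences. Its inverse is given by the binomial series. Set
\[
z_a=\bigl(x_1^{(a)}\bigr)^d-\bigl(x_1^{(0)}\bigr)^d\qquad\text{and}\qquad y_a=\frac{p^sz_a}{1+\xi z_a}.
\]
Then $z_0=y_0=0$, and $\nu(z_a-z_{a'})=\sigma$ for $a\neq a'$. In particular $z_a\in p\Z_p$. Since
\[
y_a-y_{a'}=\frac{p^s(z_a-z_{a'})}{(1+\xi z_a)(1+\xi z_{a'})},
\]
we can write $y_a=p^\kappa\eta_a$, where $\kappa=s+\sigma$ and the $\eta_a\in\Z_p$ are distinct modulo $p$. Note that $1\leq\kappa\leq2r$.
By \eqref{curve},
\[
\bigl(x_i^{(a)}/x_i^{(0)}\bigr)^d\equiv1+z_a(\xi+p^s\gamma_i)=(1+\xi z_a)(1+\gamma_iy_a)\pmod{p^d}.
\]
The ratio $x_i^{(a)}/x_i^{(0)}$ lies in $1+p\Z_p$, so we may take $d$-th roots of this congruence. Writing $x^\alpha$ for the monomial
$\prod_ix_i^{\alpha_i}$, and recalling that the entries of $\alpha_c$ sum to $t-1$, we get
\begin{equation}\label{monom}
\bigl(x^{(a)}\bigr)^{\alpha_c}\equiv\bigl(x^{(0)}\bigr)^{\alpha_c}\,(1+\xi z_a)^{(t-1)/d}\,F_c(y_a;\gamma)\pmod{p^d}.
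\end{equation}

Next we choose the size of the determinant. Let $m=\lfloor2(t-1)r/\kappa\rfloor+2$. Then
\begin{equation}\label{msize}
2(t-1)r<\kappa(m-1)\leq2(t-1)r+\kappa\leq2tr<d,
\end{equation}
and in particular $m\leq d$. Let $\Delta$ be the determinant of the integer matrix that has $(x^{(a)})^{\alpha_c}$ in row $c$ and column $a$,
for $0\leq c,a<m$. Put $Q=p^{\kappa(m-1)+1}$. This number divides $p^d$ by \eqref{msize}, and it also divides $y_a^m$.

Divide row $c$ of the matrix by the unit $(x^{(0)})^{\alpha_c}$, and column $a$ by the unit $(1+\xi z_a)^{(t-1)/d}$. By \eqref{monom}, the
entry in position $(c,a)$ becomes congruent to $\sum_{b<m}f_{c,b}(\gamma)y_a^b$ modulo $Q$. The matrix $(f_{c,b}(\gamma))_{c,b<m}$ is invertible
over $\Z_p$, because $\Phi_m(\gamma)$ is a unit. After multiplying by its inverse on the left, the entry in position $(b,a)$ is congruent to
$p^{\kappa b}\eta_a^b$ modulo $Q$. None of these operations changes the valuation of the determinant. If we now divide row $b$ by
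$p^{\kappa b}$ for each $b<m$, we obtain a matrix over $\Z_p$ that is congruent modulo $p$ to the Vandermonde matrix $(\eta_a^b)$. Its determinant is a unit.
Therefore
\[
\nu(\Delta)=\kappa m(m-1)/2 .
\]
So $\Delta$ is a non-zero integer, and the first inequality of \eqref{msize} gives
\[
\abs\Delta\geq p^{\kappa m(m-1)/2}>M^{m((t-1)r+1/2)}.
\]
On the other hand, each entry of the original matrix is at most $N^{t-1}$, whence
\[
\abs\Delta\leq m!\,N^{(t-1)m}\leq\bigl(d\,2^{(t-1)r}\bigr)^mM^{m(t-1)r}.
\]
These bounds contradict each other once $M\geq d^22^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{keylem}]
For each vertex $w$, consider the edges $wu$ with $u\in X$ and with label prime to $p$. The total number of these, over all $w$, is $E_p(X)$.
Their labels are distinct, so by Lemma~\ref{treelem} we can split all but at most $dq^{r+1}$ of the edges at $w$ into disjoint
\emph{stars} $(wu_1,\dotsc,wu_t)$ whose labels $(x_1,\dotsc,x_t)$ form good tuples.

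Define the \emph{type} of such a star to consist of the part containing $w$, the residue of $w$ modulo $p$, the $p$-classes of
$u_1,\dotsc,u_t$, and the residues of $x_1,\dotsc,x_t$ modulo $p$. We have $x_i^d=\pm(w-u_i)$, with the sign depending only on the part containing $w$.
So the other data leave at most $d$ choices for each $x_i$ modulo $p$, and there are at most $2pk^td^t$ types.

Take two stars of the same type, with centres $w,w'$ and labels $x,x'$. Then $x_i^d-x_i'^d\equiv\pm(w-w')\pmod{p^d}$ for all $i$, with the same sign, and
so \eqref{curve} holds. The two stars have no common edge: this is true by construction if $w=w'$, and otherwise
because $w$ and $w'$ are in the same part. Since different edges have different labels, $x_1\neq x_1'$. By Lemma~\ref{detlem} there are at most
$d^{r+1}$ stars of each type. Altogether
\[
E_p(X)\leq dq^{r+1}v+t\cdot4Mk^td^t\cdot d^{r+1},
\]
and all of $q$, $r$, $t$ are bounded in terms of $d$.
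\end{proof}

\section{Bases for high powers}\label{highsec}
We now repeat the induction of Section~\ref{graphsec}, this time using Lemma~\ref{keylem}.

\begin{lemma}\label{iterlem}
Suppose $t$ and $r$ satisfy \eqref{params}, and let $\lambda_j=(1-1/t)^j$. For all integers $j\geq0$ and $0\leq\rho\leq r$,
\[
\phi_\rho(V)=O\bigl(M^{j+1}(V/M)^{\lambda_j}\bigr).
\]
\end{lemma}
\begin{proof}
We use induction on $j$ and $\rho$. If $j=0$ or $\rho=0$, the bound follows from \eqref{trivial}. Let $j,\rho\geq1$, and consider a
power graph of level $\rho$ with $v$ vertices and minimum degree $D\geq 1$. Its labels are at most $(2M)^r$. Let $C$ be the constant from
Lemma~\ref{keylem}. Since $M^{j+1}(v/M)^{\lambda_j}\geq M$, we may assume that $D\geq CM$.

Apply Lemma~\ref{splitlem} with
\[
T=M(v/M)^{1-1/t}.
\]
Each $X_p$ is a union of at most $v/T=(v/M)^{1/t}$ classes, so Lemma~\ref{keylem} gives $E_p(X_p)\leq2Cv$. By \eqref{split2},
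\[
\sum_{p\in\cP}\abs{X_p}\leq2\rho v+\frac{4CMv}{D}\leq(2\rho+4)v.
\]
Substitute this into \eqref{split1}, and use the cases $(j-1,\rho-1)$ and $(j,\rho-1)$ for the two terms. We obtain
\[
D=O\Bigl(M\cdot M^{j}(T/M)^{\lambda_{j-1}}+M^{j+1}(v/M)^{\lambda_j}\Bigr).
\]
Since $(T/M)^{\lambda_{j-1}}=(v/M)^{\lambda_j}$, this is the required bound.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $t$ be the least integer with $\binom{2t-2}{t-1}\geq d$, and put
\[
r=\Bigl\lfloor\frac{d-1}{2t}\Bigr\rfloor,\qquad j=\lceil t\log d\rceil.
\]
As $d\to\infty$ we have $t=(1+o(1))\log d/\log4$. So for large $d$ we have $r\geq1$ and \eqref{params} holds. Also $\lambda_j\leq e^{-j/t}\leq1/d$.

Let $B$ be a basis for $P_d(n)$. We may assume that $\abs B\leq n$. Lemmas~\ref{basislem} and~\ref{iterlem} with $\rho=r$ give
\[
\frac{n}{\log^rn}=O\bigl(M^{j+1}\abs B^{1+\lambda_j}\bigr)=O\bigl(n^{\frac{j+1}{r}+\frac1d}\abs B\bigr).
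\]
Finally,
\[
\frac{j+1}{r}+\frac1d=(1+o(1))\frac{2t^2\log d}{d}=\Bigl(\frac{2}{(\log4)^2}+o(1)\Bigr)\frac{(\log d)^3}{d}.
\]
The constant $2/(\log4)^2$ is less than $1.05$, which leaves room to absorb the factor $\log^rn$.
\end{proof}

\noindent\textbf{Remark.} Theorems~\ref{mainthm} and~\ref{explicitthm} hold for bases consisting of real numbers as well. If $b+b'$ is an integer, then it equals
$\lfloor b\rfloor+\lceil b'\rceil$, so a real basis can be replaced by an integer one at most twice as large, as observed in \cite{BHK}.

\section{Concluding remarks}
The question from the introduction remains open for every fixed $d$, and for $2\leq d\leq6$ we have not improved the exponent $2/3$.
A natural next target is the exponent $1-O(1/d)$. Of the three logarithms in Theorem~\ref{mainthm}, two come from the size of $t$.
A version of Lemma~\ref{keylem} with $t$ bounded and $r$ proportional to $d$ would give $1-O(\log d/d)$. Removing the last logarithm
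seems to need a different idea.

Our results also apply to bases of higher order. If every element of $P_d(n)$ is a sum of $s\geq2$ elements of $B$, then the sums of $\lfloor s/2\rfloor$ and
of $\lceil s/2\rceil$ elements of $B$ together form a basis in our sense. For large $d$ it follows that
\[
\abs B=\Omega\bigl(n^{(1-2(\log d)^3/d)/\lceil s/2\rceil}\bigr).
\]
For even $s$ this nearly doubles the trivial exponent $1/s$.

A positive answer for the squares would have to use more than the fact that they are $n$ distinct squares. Consider the reduced
fractions $x=u/(pp')$, where $p\neq p'$ are primes in $(H,2H]$ and $1\leq u\leq H^2$. There are $H^{4-o(1)}$ of them. By partial fractions,
$x^2=a/p^2+a'/p'^2$ with integers $\abs a<p^2$ and $\abs{a'}<p'^2$. Clearing denominators yields a set of $n$ perfect squares with a basis of size
$n^{3/4+o(1)}$. Fractions are used in a similar spirit by Alon, Ruzsa and Solymosi \cite{ARS} for sums and products along graphs.

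Finally, our proofs rely on the factorization of the labels. They say nothing about the $d$-th powers of the first $n$ primes, or about the
values of a general polynomial of degree $d$. It would be interesting to obtain the exponent $1-d^{-c}$, for some $c>0$, in either case.

\end{document}
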